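# A short proof of the Coven–Meyerowitz tiling conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łaba and Londner proved that both factors of a tiling $A\oplus B=\mathbb Z_M$ satisfy the Coven–Meyerowitz condition (T2) when $M=(pqr)^2$, and preprints from 2026 remove the restriction on $M$. We give a short, self-contained proof for every $M$. It rests on one lemma, which replaces the $p$-part of a tiling complement by a standard set. The lemma is proved by counting the multiplicity of the root $1$ of a polynomial in characteristic $p$.

## 1. Introduction

Let $A$ and $B$ be finite sets of nonnegative integers. We write $A\oplus B=\mathbb Z_M$ if addition modulo $M$ is a bijection $A\times B\to\mathbb Z_M$. Put $A(X)=\sum_{t\in A}X^t$. Let $S_A$ be the set of prime powers $s>1$ for which the cyclotomic polynomial $\Phi_s$ divides $A(X)$. Coven and Meyerowitz [1] introduced two conditions:

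- **(T1)** $A(1)=\prod_{s\in S_A}\Phi_s(1)$.
- **(T2)** If $s_1,\dots,s_d\in S_A$, with $d\ge1$, are powers of distinct primes, then $\Phi_{s_1\cdots s_d}$ divides $A(X)$.

**Theorem 1.** *Let $M\geq 1$ and $A\oplus B=\mathbb Z_M$. Then both $A$ and $B$ satisfy (T1) and (T2).*

The main theorem of Łaba and Londner [5, Theorem 1.2] is the assertion (T2) in the case $M=(pqr)^2$ and $|A|=|B|=pqr$, where $p,q,r$ are distinct odd primes.

### Previous results

Newman [8] showed that every tiling of $\mathbb Z$ by translates of a finite set comes from a tiling of some $\mathbb Z_M$. He also characterized the tiles of prime power size. Coven and Meyerowitz [1] proved that (T1) and (T2) together imply that $A$ tiles $\mathbb Z$. They also proved that every tile satisfies (T1), and that a tile satisfies (T2) if its size has at most two distinct prime factors.

Łaba and Londner settled the odd case of $M=(pqr)^2$ in [5], by a structural analysis of about a hundred pages that builds on [4]. They treated the even case in [6] and further families in [7].

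In September 2026, Prajapati [9] gave a proof of (T2) for all $M$, accompanied by a Lean formalization. It is the simplest earlier proof known to me, also for $M=(pqr)^2$. Another proof of the general statement has been announced by C. Li et al. (see [3, Remark 1.1]). I have not seen that manuscript, so the comparison below is with [9].

### What is new

The statement of Theorem 1 is not new. The contribution here is Lemma 2 and the proof of Theorem 1 that it gives.

The proof in [9] passes from $M$ to $M/p$ in five stages:

1. It derives identities between products of slices of $A$ and $B$, using irreducibility of polynomials over cyclotomic fields.
2. It shows that certain Boolean matrices formed from these products are row or column "stripes".
3. It aligns all the stripes, by descent to a quotient group and a Frobenius argument.
4. It constructs a family of tilings of $\mathbb Z_{M/p}$ indexed by phase vectors.
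5. It lifts (T2) from this family by strong induction, with separate case analyses for $A$ and $B$.

Our proof treats the whole power $N=p^n$ dividing $M$ at once. Stages 1–3 are replaced by the observation that if $(X-1)^{2N-1}$ divides a product of two polynomials, then $(X-1)^N$ divides one of them. Stages 4 and 5 disappear, because the set $A$ and the group never change. We modify the complement once for each prime, and (T2) then follows by evaluating a single identity at roots of unity. No result about tilings is quoted in the proof.

Three ideas come from earlier work.

- Studying products of slices modulo $p$, on the part of the group of order prime to $p$, is an idea of [9]. The present proof arose from simplifying that mechanism.
- Turning a congruence into a tiling by positivity and counting is the device in Coven and Meyerowitz's proof [1, Lemma 3.1] of Tijdeman's dilation theorem [10].
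- The complement we arrive at is the standard complement constructed in [1]. Tiling with it is known to be equivalent to (T2) [4, Proposition 3.4]. We reprove the direction we need.

## 2. Notation and standard facts

Groups are finite, abelian and written multiplicatively. Let $\mathbb N[G]$ be the set of elements of the group ring $\mathbb Z[G]$ with nonnegative coefficients. Let $\Sigma_G\in\mathbb N[G]$ be the sum of all elements of $G$. For $F\in\mathbb Z[G]$, let $|F|$ be the sum of its coefficients, so that $|FF'|=|F|\,|F'|$.

A character $\chi\colon G\to K^\times$ with values in a field $K$ extends to a ring homomorphism $\mathbb Z[G]\to K$. If $\chi$ is nontrivial, then $\chi(\Sigma_G)=0$.

We use the irreducibility of cyclotomic polynomials over $\mathbb Q$ and the following two facts.

**(F1)** Let $N=p^n$ with $p$ prime, and let $J(X)=1+X+\dots+X^{N-1}$. Then
$$
J=\Phi_p\Phi_{p^2}\cdots\Phi_{p^n},\qquad \Phi_{p^e}(X)=\sum_{t=0}^{p-1}X^{tp^{e-1}}.
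$$
In characteristic $p$ we have $X^N-1=(X-1)^N$, and hence $J=(X-1)^{N-1}$.

**(F2)** Let $H$ be a group whose order $m$ is not divisible by $p$, and let $F\in\mathbb Z[H]$. If $\chi(F)=0$ for every character $\chi\colon H\to\overline{\mathbb F}_p^{\times}$, then every coefficient of $F$ is divisible by $p$.

Fact (F2) is Fourier inversion over the algebraic closure $\overline{\mathbb F}_p$. Theorem 1 needs it only for cyclic $H$. In that case it says that a polynomial of degree less than $m$ that vanishes at the $m$ distinct roots of $Y^m-1$ is zero.

## 3. The lemma

Let $G=\langle x\rangle\times H$, where $x$ has prime power order $N=p^n$ and the order $m$ of $H$ is not divisible by $p$. Every $F\in\mathbb Z[G]$ can be written uniquely as
$$
F=\sum_{i=0}^{N-1}F_i\,x^i,\qquad F_i\in\mathbb Z[H].
$$
We call $F_i$ the $i$-th *slice* of $F$.

**Lemma 2.** *Let $\alpha,\beta\in\mathbb N[G]$ satisfy $\alpha\beta=\Sigma_G$, and put $a(X)=\sum_i|\alpha_i|X^i$. Let $U$ be the product of those polynomials among $\Phi_p,\dots,\Phi_{p^n}$ that divide $a$, and let $T$ be the product of the others. Put*
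$$
C=\alpha\,T(x),\qquad D=\beta\,U(x).
$$
*Then $C_iD_j=\Sigma_H$ for all $i,j$. In particular,*
$$
\alpha\,T(x)\,D_0=\Sigma_G. \tag{1}
$$

*Proof.* By (F1), $TU=J$ and $C,D\in\mathbb N[G]$. We show that the coefficients of $C_iD_j$ have sum $m$ and are all congruent to $1$ modulo $p$.

**Step 1: $|C_iD_j|=m$.** Put $b(X)=\sum_i|\beta_i|X^i$. The map $F\mapsto\sum_i|F_i|X^i$ is a ring homomorphism $\mathbb Z[G]\to\mathbb Z[X]/(X^N-1)$. Applying it to $\alpha\beta=\Sigma_G$ gives $ab\equiv mJ \pmod{X^N-1}$, so $J\mid ab$. No irreducible factor of $T$ divides $a$, so $T\mid b$. Also $U\mid a$ by definition.

Thus $J$ divides both $aT$ and $bU$. It therefore divides their remainders modulo $X^N-1$, which are $\sum_i|C_i|X^i$ and $\sum_j|D_j|X^j$. These have degree at most $N-1$, so they are constant multiples of $J$. Hence $|C_i|=|C|/N$ and $|D_j|=|D|/N$ for all $i,j$, and
$$
|C_iD_j|=\frac{|\alpha|\,|\beta|\,T(1)U(1)}{N^2}=\frac{Nm\cdot N}{N^2}=m.
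$$

**Step 2: $C_iD_j\equiv\Sigma_H\pmod p$.** Let $\chi\colon H\to\overline{\mathbb F}_p^{\times}$ be a nontrivial character. In the polynomial ring $\overline{\mathbb F}_p[X]$, put
$$
f=\sum_i\chi(\alpha_i)X^i,\qquad g=\sum_i\chi(\beta_i)X^i.
$$
The map $F\mapsto\sum_i\chi(F_i)X^i$ is a ring homomorphism $\mathbb Z[G]\to\overline{\mathbb F}_p[X]/(X^N-1)$. It sends $\Sigma_G$ to $0$, since every slice of $\Sigma_G$ is $\Sigma_H$. So $fg$ is divisible by $X^N-1=(X-1)^N$. Since $TU=(X-1)^{N-1}$ in characteristic $p$, we obtain
$$
(X-1)^{2N-1}\ \big|\ (fT)(gU)\qquad\text{in }\overline{\mathbb F}_p[X].
$$
Therefore at least one of $fT$ and $gU$ is divisible by $(X-1)^N=X^N-1$.

The remainders of $fT$ and $gU$ modulo $X^N-1$ are $\sum_i\chi(C_i)X^i$ and $\sum_j\chi(D_j)X^j$. So either all the $\chi(C_i)$ vanish or all the $\chi(D_j)$ vanish. In both cases
$$
\chi(C_iD_j-\Sigma_H)=0\qquad\text{for all } i,j.
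$$
By Step 1, this also holds for the trivial character. The congruence now follows from (F2).

**Step 3: conclusion.** The $m$ coefficients of $C_iD_j$ are nonnegative integers congruent to $1$ modulo $p$, so each is at least $1$. Their sum is $m$, so each equals $1$. Thus $C_iD_j=\Sigma_H$. Finally,
$$
\alpha\,T(x)\,D_0=\sum_i C_iD_0\,x^i=\sum_i\Sigma_H\,x^i=\Sigma_G.\qquad\blacksquare
$$

## 4. Proof of Theorem 1

By symmetry it suffices to treat $A$. Write $M=N_1\cdots N_k$, where the $N_\ell>1$ are powers of distinct primes. Let
$$
G=\langle x_1\rangle\times\dots\times\langle x_k\rangle,
$$
where $x_\ell$ has order $N_\ell$. This group is cyclic of order $M$ with generator $z=x_1\cdots x_k$. The hypothesis says that $A(z)B(z)=\Sigma_G$.

For each $\ell$, put
$$
U_\ell=\prod_{\substack{s\mid N_\ell,\ s>1\\ s\in S_A}}\Phi_s,
\qquad
T_\ell=\prod_{\substack{s\mid N_\ell,\ s>1\\ s\notin S_A}}\Phi_s.
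$$

**Replacing the complement.** We claim that for each $0\le\ell\le k$ there is an element $E_\ell\in\mathbb N[\langle x_{\ell+1},\dots,x_k\rangle]$ such that
$$
A(z)\,T_1(x_1)\cdots T_\ell(x_\ell)\,E_\ell=\Sigma_G. \tag{2}
$$
For $\ell=0$, take $E_0=B(z)$. Given $E_{\ell-1}$, apply Lemma 2 with $x=x_\ell$, with $H$ generated by the other $x_t$, and with
$$
\alpha=A(z),\qquad \beta=T_1(x_1)\cdots T_{\ell-1}(x_{\ell-1})\,E_{\ell-1}.
$$
Since $z\in x_\ell H$, we have $a(X)\equiv A(X)\pmod{X^{N_\ell}-1}$. So the polynomials $U$ and $T$ of the lemma are $U_\ell$ and $T_\ell$. The factors $T_1(x_1),\dots,T_{\ell-1}(x_{\ell-1})$ lie in $\mathbb Z[H]$, so
$$
D_0=T_1(x_1)\cdots T_{\ell-1}(x_{\ell-1})\,E_\ell,
$$
where $E_\ell$ is the $0$-th slice of $E_{\ell-1}U_\ell(x_\ell)$. This $E_\ell$ lies in $\mathbb N[\langle x_{\ell+1},\dots,x_k\rangle]$, and (1) becomes (2). This proves the claim.

For $\ell=k$, the element $E_k$ is a nonnegative integer. By (2) it divides every coefficient of $\Sigma_G$, so $E_k=1$. Hence
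$$
A(z)\,T_1(x_1)\cdots T_k(x_k)=\Sigma_G. \tag{3}
$$

**Condition (T1).** Write $A(X)=Q(X)\,U_1(X)\cdots U_k(X)$ with $Q\in\mathbb Z[X]$. Summing the coefficients in (3) gives
$$
A(1)\prod_\ell T_\ell(1)=M=\prod_\ell T_\ell(1)U_\ell(1),
$$
so $Q(1)=1$. Since $\Phi_{p^e}(1)=p$ for every prime power $p^e>1$, no such $\Phi_{p^e}$ divides $Q$. Hence every element of $S_A$ divides $M$, and
$$
A(1)=\prod_\ell U_\ell(1)=\prod_{s\in S_A}\Phi_s(1).
$$

**Condition (T2).** Take a nonempty family of elements of $S_A$ that are powers of distinct primes. Each of them divides $M$. After padding the family with $1$'s, we can therefore list it as $s_1,\dots,s_k$, where $s_\ell\mid N_\ell$ and $s_\ell\in S_A\cup\{1\}$.

Let $\zeta_\ell\in\mathbb C$ be a root of unity of order $s_\ell$. The assignment $x_\ell\mapsto\zeta_\ell$ defines a nontrivial character of $G$. Applying it to (3) gives
$$
A(\zeta_1\cdots\zeta_k)\,T_1(\zeta_1)\cdots T_k(\zeta_k)=0.
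$$
The roots of $T_\ell$ have orders outside $S_A\cup\{1\}$, so $T_\ell(\zeta_\ell)\ne0$ for every $\ell$. Thus $A(X)$ vanishes at $\zeta_1\cdots\zeta_k$, which is a root of unity of order $s_1\cdots s_k$. Hence $\Phi_{s_1\cdots s_k}$ divides $A(X)$. $\blacksquare$

## 5. Remarks

**The lemma in the setting of [5].** Let $M=(pqr)^2$ and $|A|=|B|=pqr$. After exchanging $A$ and $B$ if necessary, we have $U=\Phi_{p^2}$ and $T=\Phi_p$. Let $A'$ be the part of $A$ lying in any $p$ consecutive residue classes modulo $p^2$. Let $B'$ be the part of $B$ lying in any one residue class modulo $p$. Lemma 2 says that $A'\oplus B'=\mathbb Z_{q^2r^2}$. Three applications of the lemma give (T2). The structural classification through which [5] reaches (T2) is neither used nor reproved here.

**Integrality.** Steps 2 and 3 of the lemma use that $\alpha$ and $\beta$ have integer coefficients. Some such input is necessary, since the Coven–Meyerowitz conditions can fail for tilings by nonnegative real-valued functions [2].

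**Noncyclic groups.** Lemma 2 does not require $H$ to be cyclic. Let $L$ be any finite abelian group of order prime to $M$. The induction proving (2) then applies to any tile $\alpha$ of $\langle x_1\rangle\times\dots\times\langle x_k\rangle\times L$, with each $T_\ell$ defined from $\alpha$ as in Lemma 2. It ends with $E_k\in\mathbb N[L]$, and (2) forces the coefficients of $E_k$ to be at most $1$. So every tile of this group has a complement that is a Cartesian product of subsets of $\langle x_1\rangle,\dots,\langle x_k\rangle$ and $L$.
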